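\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\Pol}{\mathcal P}
\newcommand{\thetah}{\hat\theta}
\newcommand{\Thb}{\overline\Theta}

\title{Iterated Bootstrap Estimation of Smooth Functionals\\
in Normal Models: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ independent observations from $N(\mu,\Sigma)$ in $\R^d$, and let $\thetah$
be the pair formed by their sample mean and sample covariance. For a functional $f$ of
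$\theta=(\mu,\Sigma)$ with H\"older smoothness $s>1$, let $f_k(\thetah)$ be the plug-in
estimator after $k$ bootstrap bias corrections. We give a short proof that, if $2k+2\ge s$ and $a\ge1$,
\[
\sup_{\|\Sigma\|\le a}\|f_k(\thetah)-f(\theta)\|_{L_{\psi_1}(\mathbb P_\theta)}
\lesssim_{s,k}\|f\|_{C^s}\biggl[\biggl(\frac a{\sqrt n}\vee
\Bigl(a\sqrt{\frac dn}\Bigr)^{s}\biggr)\wedge1\biggr].
\]
This contains the main theorem of Koltchinskii and Zhilova (2021), for the same estimator.
Their efficiency theorem follows as well. The proof rests on one fact: the bias operator
maps polynomials of a given degree to such polynomials, and its norm on them is $O(d/n)$.
\end{abstract}

\section{Introduction.}

Koltchinskii and Zhilova \cite{KZ} showed that iterated bootstrap bias correction estimates
smooth functionals of a high-dimensional normal model at the minimax rate. Their proof follows
the derivatives of the functional through each bootstrap iteration, which takes a
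substantial apparatus. We prove their theorem by expanding the functional only once, at the
true parameter, and applying the iterations to its Taylor polynomial.

\subsection{Main results.}

Let $\mathcal S^d$ denote the symmetric $d\times d$ matrices with the operator norm, and give
$E:=\R^d\times\mathcal S^d$ the norm $\|(w,W)\|:=\|w\|+\|W\|$, where $\|w\|$ is Euclidean.
The parameter set $\Theta\subset E$ consists of the pairs $\theta=(\mu,\Sigma)$ with $\Sigma$
positive definite. Its closure $\Thb$ also allows singular covariances. For $n\ge2$ and
$X_1,\dots,X_n$ i.i.d.\ $N(\mu,\Sigma)$, put
\[
\thetah:=(\bar X,\hat\Sigma),\qquad \bar X:=\frac1n\sum_{i=1}^nX_i,\qquad
\hat\Sigma:=\frac1{n-1}\sum_{i=1}^n(X_i-\bar X)(X_i-\bar X)^\top .
\]

For $s>1$ and $r:=\lceil s\rceil-1$, the space $C^s(\Theta)$ consists of the $r$ times
differentiable functions with
\[
\|f\|_{C^s}:=\max_{0\le i\le r}\sup_{x\in\Theta}\|f^{(i)}(x)\|\ \vee\
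\sup_{x\ne x'}\frac{\|f^{(r)}(x)-f^{(r)}(x')\|}{\|x-x'\|^{s-r}}<\infty ,
\]
where derivatives carry the operator norm of multilinear forms on $E$. As $\Theta$ is convex,
this is the norm used in \cite{KZ}. Such an $f$ is Lipschitz, and we extend it to $\Thb$ by continuity.

For continuous functions $g$ on $\Thb$ of at most polynomial growth, define
\[
(\T g)(x):=\E_xg(\thetah),\qquad \B:=\T-\mathcal I,\qquad g_k:=\sum_{j=0}^k(-\B)^jg .
\]
In particular $f_0=f$. For $d<n$, the estimator $f_k(\thetah)$ is exactly that of \cite{KZ}.
For $d\ge n$, the matrix $\hat\Sigma$ is singular, and the extension to $\Thb$ gives the
estimator its meaning. Since $\T=\mathcal I+\B$, the bias telescopes:
\begin{equation}\label{telescope}
\E_\theta f_k(\thetah)-f(\theta)=(-1)^k(\B^{k+1}f)(\theta).
\end{equation}

A \emph{loss} is an even convex function $\ell\ge0$ with $\ell(0)=0$. Its Orlicz norm is
$\|\xi\|_{\ell}=\|\xi\|_{L_\ell(\mathbb P)}:=\inf\{c>0:\E\,\ell(\xi/c)\le1\}$, and
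$\psi_1(u):=e^{|u|}-1$. The symbol $\lesssim$ hides a constant that depends only on its subscripts.

\begin{theorem}\label{main}
Let $s>1$, let $k\ge0$ be an integer with $2k+2\ge s$, and let $\ell$ be a loss with
$\ell(u)\le e^{bu}$ for $u\ge0$, where $b>0$. For all $n\ge2$, $d\ge1$, $a\ge1$ and $f\in C^s(\Theta)$,
\[
\sup_{\theta\in\Theta,\ \|\Sigma\|\le a}\|f_k(\thetah)-f(\theta)\|_{L_\ell(\mathbb P_\theta)}
\lesssim_{s,k,b}\|f\|_{C^s}\biggl[\biggl(\frac a{\sqrt n}\vee
a^s\Bigl(\sqrt{\frac dn}\Bigr)^{s}\biggr)\wedge1\biggr].
\]
\end{theorem}

Theorem 1.1 of \cite{KZ} is the same inequality for $s=k+1+\rho$, $\rho\in(0,1]$, and for
$\Sigma$ with spectrum in $[1/a,a]$. It has $a^{\beta s}$ in place of $a^s$, where $\beta=1$
if $k=0$ and $\beta>s-1$ if $k\ge1$. In that setting $s\le k+2\le2k+2$ and $\beta\ge1$, so
Theorem~\ref{main} implies it in every case. Theorem~\ref{main} also shows that about half as
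many iterations suffice, and that no lower bound on the spectrum is needed.

The same estimates give asymptotic efficiency, which is Theorem 1.3 of \cite{KZ}. Let
$f'_\mu\in\R^d$ and $f'_\Sigma\in\mathcal S^d$ be the partial derivatives of $f$ at $\theta$,
let $\|\cdot\|_2$ be the Hilbert--Schmidt norm, and set
\[
\sigma_f^2(\theta):=\|\Sigma^{1/2}f'_\mu\|^2+2\|\Sigma^{1/2}f'_\Sigma\Sigma^{1/2}\|_2^2 .
\]

\begin{theorem}\label{eff}
Fix $a\ge1$, $\alpha\in(0,1)$, $s>\frac1{1-\alpha}$ and $k$ with $2k+2\ge s$. Let
$d=d_n\le n^\alpha$. As $n\to\infty$,
\[
n\,\E_\theta\bigl(f_k(\thetah)-f(\theta)\bigr)^2-\sigma_f^2(\theta)\to0
\]
uniformly over $\|f\|_{C^s}\le1$ and $\theta\in\Theta$ with $\|\Sigma\|\le a$. For each
$\sigma_0>0$, uniformly over those $f,\theta$ that also satisfy $\sigma_f(\theta)\ge\sigma_0$,
\[
\sup_{t\in\R}\Bigl|\mathbb P_\theta\Bigl\{\frac{\sqrt n\,(f_k(\thetah)-f(\theta))}
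{\sigma_f(\theta)}\le t\Bigr\}-\Phi(t)\Bigr|\to0,
\]
where $\Phi$ is the standard normal distribution function.
\end{theorem}

The minimax lower bounds stated in \cite{KZ} rest on other papers and are not reproved here.

\subsection{Related work.}

Iterated bootstrap bias correction goes back to Hall and Martin \cite{HM}. It was analyzed for
the binomial model in \cite{JH}, and for a special class of functionals of a high-dimensional
covariance in \cite{K21}. For general functionals, \cite{KZ} represents the iterations by random
homotopies and bounds $\B:C^s\to C^{s-1}$ by a Fa\`a di Bruno calculus. The natural homotopy
involves $\Sigma^{1/2}$, which has unbounded derivatives. It is therefore smoothed, using Besov
bounds for operator functions, and the resulting chain is compared with the true one in total
variation. Later work \cite{K22,LS} also appeals to random homotopies. None of these steps is needed below.

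Easier routes to the same rate have been found by changing the estimator. Koltchinskii \cite{K25}
combines plug-in estimators with different sample sizes in the centered model. Koltchinskii and
Li \cite{KL} estimate a Taylor expansion from independent blocks of the sample, and
\cite{ZLZ,CK} use $U$-statistics. These proofs construct a new statistic from subsamples and
verify a cancellation of high order, through an expansion in powers of $1/n$ or a multilinear
identity. They do not apply to $f_k$. Our proof needs no new statistic and no such computation.
The only cancellation it checks is $\E_x\thetah=x$, and higher orders come from taking a power
of an operator norm. On the other hand, those papers cover infinite-dimensional models, which
we do not. In particular, we do not address the conjecture of \cite{K25} that $d$ can be
replaced by the effective rank in the bound for $f_k$.

Several of our ingredients are known. Splitting $f$ into a Taylor polynomial and a remainder is
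standard, and is used in \cite{K25}. That Wishart expectations preserve polynomials is classical
\cite{Mu}. Closest in spirit to our argument is Sch\"afer \cite{Sc}, who observes that the
nonparametric bootstrap preserves moment polynomials, studies its matrix by M\"obius inversion,
and then uses polynomial approximation. For the binomial model $\T$ is the Bernstein operator,
and the gain of two orders of smoothness per iteration is known there \cite{GZ,JH}. The use of
the Maurey--Pisier inequality follows \cite{KZ}. What we add is the norm bound of
Lemma~\ref{poly} and the Lipschitz estimate \eqref{lip}, which together replace the homotopies.

Section~\ref{sec:prelim} recalls three standard Gaussian facts. Section~\ref{sec:bias} bounds
the bias, and Section~\ref{sec:proofs} bounds the fluctuations and proves both theorems.

\section{Preliminaries: Gaussian vectors and matrices.}\label{sec:prelim}

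Put $N:=n-1$ and $\delta:=\sqrt{d/n}$. For $p\ge1$, let $y_p\in\R^p$ and $Y_p\in\R^{p\times N}$
be independent, with i.i.d.\ $N(0,1/n)$ and $N(0,1/N)$ entries respectively.

\medskip\noindent\emph{The law of $\thetah$.} The sample mean and covariance of $n$ observations
from $N(0,I_p)$ are jointly distributed as $(y_p,Y_pY_p^\top)$ \cite[Theorem 3.1.2]{Mu}.
Applying the map $z\mapsto\nu+Az$ to the observations, for any $d\times p$ matrix $A$, gives
\begin{equation}\label{law}
\thetah\overset d=\bigl(\nu+Ay_p,\ (AY_p)(AY_p)^\top\bigr)
\qquad\text{under the parameter }(\nu,AA^\top).
\end{equation}

\noindent\emph{Norm bounds.} With probability at least $1-2e^{-t^2}$, we have
$\|Y_pY_p^\top-I_p\|\lesssim\eta\vee\eta^2$, where $\eta=(\sqrt p+t)/\sqrt N$
\cite[Theorem 4.6.1]{V}. Also, $n\|y_p\|^2$ has the $\chi^2_p$ distribution. Hence
\begin{equation}\label{norms}
\Bigl\|\,\|y_p\|+\|Y_pY_p^\top-I_p\|\,\Bigr\|_{\psi_1}\lesssim\sqrt{p/n}\qquad(p\le n).
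\end{equation}
Taking $p=d\le n$ and $A=S^{1/2}$ in \eqref{law}, we get, for $q\ge1$,
\begin{equation}\label{onestep}
\bigl(\E_x\|\thetah-x\|^q\bigr)^{1/q}\lesssim_q(1+\|S\|)\,\delta,\qquad x=(\nu,S)\in\Thb .
\end{equation}

\noindent\emph{The Maurey--Pisier inequality} \cite[Theorem 2.2]{P}. Let $\xi$ be a standard
normal vector, let $\zeta\sim N(0,1)$ be independent of it, and let $G$ be locally Lipschitz
with $G(\xi)$ integrable. For every convex $\Psi\ge0$,
$\E\Psi(G(\xi)-\E G(\xi))\le\E\Psi(\frac\pi2\zeta\|\nabla G(\xi)\|)$. In particular,
\begin{equation}\label{MP}
\|G(\xi)-\E G(\xi)\|_{\psi_1}\le\frac\pi2\bigl\|\,\zeta\,\|\nabla G(\xi)\|\,\bigr\|_{\psi_1}.
\end{equation}

\section{Bias reduction and polynomials.}\label{sec:bias}

From now on we fix $\theta=(\mu,\Sigma)\in\Theta$ with $\|\Sigma\|\le a$ and normalize
$\|f\|_{C^s}\le1$. The lemmas and propositions below assume $d\le n$, that is, $\delta\le1$.

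Let $\Pol_r$ be the space of real polynomials on $E$ of degree at most $r$. We norm it by
\[
\|P\|_U:=\sup_{x\in U}|P(x)|,\qquad U:=\{x\in E:\|x-c\|\le a\},\qquad c:=(\mu,aI_d).
\]
Note that $\theta\in U$. Every $(\nu,S)\in U$ satisfies $0\preceq S\preceq2aI_d$, so $U\subset\Thb$.

\begin{lemma}\label{poly}
If $P\in\Pol_r$, then $\B P\in\Pol_r$ and $\|\B P\|_U\lesssim_r\delta^2\|P\|_U$.
\end{lemma}

\begin{proof}
Under the parameter $x=(\nu,S)$, write $X_j=\nu+\xi_j$. Then $\bar X-\nu$ is linear and
$\hat\Sigma$ is quadratic in the $\xi_j$. So $P(\thetah)$ is a linear combination of products of
$i\le r$ coordinates of $\nu$ and at most $2(r-i)$ coordinates of the $\xi_j$. By Wick's formula,
the expectation of a product of centered jointly normal variables is the sum, over all pairings,
of the products of their covariances. Each term therefore has an expectation of degree at most
$i+(r-i)$ in $(\nu,S)$. Thus $\T P\in\Pol_r$, and so $\B P\in\Pol_r$.

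Let $\|P\|_U=1$. By equivalence of norms, the coefficients of a polynomial of degree at most $r$
in \emph{one} variable are $\lesssim_r$ its maximal modulus on $[-1,1]$. Apply this to
$t\mapsto P(c+th)$ with $\|h\|\le a$, and set $t=2$. It follows that $|P|\lesssim_r1$ on the
ball of radius $2a$ about $c$. Now apply it to $t\mapsto P(x+th)$ with $x\in U$ and $\|h\|=a$.
By homogeneity in $h$,
\[
|P^{(i)}(x)[h,\dots,h]|\lesssim_r(\|h\|/a)^i\qquad(x\in U,\ h\in E,\ 1\le i\le r).
\]
Expand $P(\thetah)$ about $x\in U$. The linear term has mean zero since $\E_x\thetah=x$, so
\eqref{onestep} gives
\[
|(\B P)(x)|\lesssim_r\sum_{i=2}^ra^{-i}\,\E_x\|\thetah-x\|^i
\lesssim_r\sum_{i=2}^r\delta^i\lesssim_r\delta^2 .\qedhere
\]
\end{proof}

The Taylor remainder needs only a moment bound.

\begin{lemma}\label{mom}
For $q\ge1$ and $j\ge0$, we have $\bigl(\T^j\|\cdot-\,\theta\|^q\bigr)(\theta)\lesssim_{q,j}(a\delta)^q$.
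\end{lemma}

\begin{proof}
Put $\omega(x):=a\delta+\|x-\theta\|$. For $x=(\nu,S)\in\Thb$ we have
$(1+\|S\|)\delta\le2\omega(x)$ and $\omega(\thetah)\le\omega(x)+\|\thetah-x\|$. So
\eqref{onestep} gives $\T(\omega^q)\lesssim_q\omega^q$ on $\Thb$. Iterate this, using that $\T$
preserves inequalities, and evaluate at $\theta$.
\end{proof}

\begin{proposition}\label{bias}
If $2k+2\ge s$, then $|\E_\theta f_k(\thetah)-f(\theta)|\lesssim_{s,k}(a\delta)^s$.
\end{proposition}

\begin{proof}
Let $P$ be the Taylor polynomial of $f$ at $\theta$ of degree $r=\lceil s\rceil-1$. Then
$\|P\|_U\le\sum_{i\le r}(2a)^i\lesssim_sa^s$. Applying Lemma~\ref{poly} $k+1$ times,
\[
|(\B^{k+1}P)(\theta)|\lesssim_{s,k}\delta^{2k+2}a^s\le(a\delta)^s .
\]
Since $\Theta$ is convex, $|f(x)-P(x)|\le\|x-\theta\|^s$ on $\Theta$, and hence on $\Thb$.
By Lemma~\ref{mom},
\[
|\B^{k+1}(f-P)(\theta)|\le\sum_{j=0}^{k+1}\binom{k+1}{j}
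\bigl(\T^j\|\cdot-\,\theta\|^s\bigr)(\theta)\lesssim_{s,k}(a\delta)^s .
\]
Add the two bounds and use \eqref{telescope}.
\end{proof}

\section{Proofs of the main results.}\label{sec:proofs}

By the binomial formula,
\begin{equation}\label{comb}
g_k=\sum_{j=0}^kc_j\T^jg,\qquad\text{with}\quad\sum_{j=0}^k|c_j|\le2^{k+1}-1 .
\end{equation}

\subsection{Concentration and the risk bound.}

We write the covariance as $AA^\top$ with a $d\times N$ matrix $A$. In these coordinates a
bootstrap step is a random linear map, and no matrix square root has to be differentiated.

\begin{proposition}\label{conc}
If $g$ is $1$-Lipschitz on $\Thb$, then
$\|g_k(\thetah)-\E_\theta g_k(\thetah)\|_{\psi_1}\lesssim_k a/\sqrt n$.
\end{proposition}

\begin{proof}
By \eqref{comb}, it suffices to prove the bound for $\T^jg$ in place of $g_k$. For $\nu\in\R^d$
and $A\in\R^{d\times N}$, put $\varphi_j(\nu,A):=(\T^jg)(\nu,AA^\top)$. We claim that
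\begin{equation}\label{lip}
|\varphi_j(\nu,A)-\varphi_j(\nu',A')|\lesssim_j\|\nu-\nu'\|+(1+\|A\|+\|A'\|)\,\|A-A'\| .
\end{equation}
For $j=0$ this follows from $\|AA^\top-A'A'^\top\|\le(\|A\|+\|A'\|)\|A-A'\|$. By \eqref{law}
with $p=N$,
\[
\varphi_{j+1}(\nu,A)=\E\,\varphi_j(\nu+Ay_N,\,AY_N).
\]
Using \eqref{lip} for $\varphi_j$ inside this expectation bounds the increment of
$\varphi_{j+1}$ by a constant times
\[
\|\nu-\nu'\|+\|A-A'\|\;\E\Bigl[\|y_N\|+\|Y_N\|+(\|A\|+\|A'\|)\|Y_N\|^2\Bigr].
\]
These moments are $\lesssim1$ by \eqref{norms}, so \eqref{lip} holds for all $j$ by induction.

By \eqref{law} with $p=d$, the variable $(\T^jg)(\thetah)$ has the law of
\[
G(\xi):=\varphi_j(\mu+\Sigma^{1/2}y_d,\ \Sigma^{1/2}Y_d),
\]
where $\xi:=(\sqrt n\,y_d,\sqrt N\,Y_d)$ is a standard normal vector in $\R^{dn}$. The operator
norm is at most the Hilbert--Schmidt norm. So \eqref{lip} shows that $G$ is locally Lipschitz and
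\[
\|\nabla G(\xi)\|\lesssim_j\sqrt{\frac an}\,\bigl(1+\sqrt a\,\|Y_d\|\bigr)
\le\frac a{\sqrt n}\,(1+\|Y_d\|)\quad\text{a.s.}
\]
Finally, $|\zeta|(1+\|Y_d\|)\le\zeta^2+1+\|Y_d\|^2$, which has $\psi_1$-norm $\lesssim1$ by
\eqref{norms}. Now apply \eqref{MP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $D:=f_k(\thetah)-f(\theta)$. By \eqref{comb}, $|D|\le2^{k+1}$. If $d\le n$,
Propositions~\ref{bias} and~\ref{conc} also give
$\|D\|_{\psi_1}\lesssim_{s,k}a/\sqrt n+(a\delta)^s$. If $d>n$, then $(a\delta)^s>1$ and the
first bound suffices. This proves the theorem for the loss $\psi_1$.

For general $\ell$, take any $t>\|D\|_{\psi_1}$. Convexity and $\ell(0)=0$ give
\[
\E\,\ell\Bigl(\frac D{2bt}\Bigr)\le\frac12\,\E\,\ell\Bigl(\frac D{bt}\Bigr)
\le\frac12\,\E\,e^{|D|/t}\le1 .
\]
Hence $\|D\|_\ell\le2b\|D\|_{\psi_1}$.
\end{proof}

\subsection{Normal approximation and efficiency.}

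\begin{proof}[Proof of Theorem~\ref{eff}]
All limits below are uniform in $f$ and $\theta$. Put
\[
L:=f'(\theta)[\thetah-\theta],\qquad\Delta:=f_k(\thetah)-f(\theta)-L .
\]

\emph{Step 1: $\sqrt n\,\|\Delta\|_{L_2}\to0$.} Let $F(x):=f(x)-f(\theta)-f'(\theta)[x-\theta]$.
Since $\B$ annihilates affine functions, $\Delta=F_k(\thetah)$. Let $\gamma:=(s-1)\wedge1$ and
$\varepsilon\in(0,1]$. We have $\|F'(x)\|\le\|x-\theta\|^\gamma$ on $\Theta$, so $F$ is
$\varepsilon^\gamma$-Lipschitz on the convex set $V:=\{x\in\Thb:\|x-\theta\|\le\varepsilon\}$.
McShane's extension
\[
g(x):=\inf_{v\in V}\bigl(F(v)+\varepsilon^\gamma\|x-v\|\bigr)
\]
is $\varepsilon^\gamma$-Lipschitz on $\Thb$ and equals $F$ on $V$. The difference $u:=F-g$
vanishes on $V$ and is $3$-Lipschitz, so $|u(x)|\le3\varepsilon^{1-s}\|x-\theta\|^s$ on $\Thb$.
By Jensen's inequality and Lemma~\ref{mom},
\[
\E_\theta\bigl[(\T^ju)(\thetah)^2\bigr]\le\bigl(\T^{j+1}(u^2)\bigr)(\theta)
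\lesssim_{s,j}\varepsilon^{2-2s}(a\delta)^{2s}.
\]
Since $\E L=0$, the mean of $\Delta$ is the bias of $f_k(\thetah)$. Combining the last bound
with \eqref{comb} and Propositions~\ref{bias} and~\ref{conc}, we get
\[
\|\Delta\|_{L_2}\le|\E\Delta|+\|g_k(\thetah)-\E g_k(\thetah)\|_{L_2}+\|u_k(\thetah)\|_{L_2}
\lesssim_{s,k}\frac{\varepsilon^\gamma a}{\sqrt n}+\varepsilon^{1-s}(a\delta)^s .
\]
Here $\sqrt n\,\delta^s\le n^{(1-s(1-\alpha))/2}\to0$. Let $n\to\infty$ and then $\varepsilon\to0$.

\emph{Step 2: the linear term.} Put $w:=\Sigma^{1/2}f'_\mu$ and
$W:=\Sigma^{1/2}f'_\Sigma\Sigma^{1/2}$. By \eqref{law}, $L$ has the law of the average of $N$
independent copies of
\[
\eta:=\sqrt{N/n}\,\langle w,z'\rangle+\langle Wz,z\rangle-\operatorname{tr}W,
\]
where $z,z'$ are independent $N(0,I_d)$ vectors. Thus
$\sigma_n^2:=n\E L^2=\|w\|^2+2(n/N)\|W\|_2^2$, and
\[
\sigma_f^2(\theta)\le\sigma_n^2\le(n/N)\,\sigma_f^2(\theta).
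\]
Since $\|f'(\theta)\|\le1$, both $\|f'_\mu\|$ and the nuclear norm of $f'_\Sigma$ are at most $1$.
Hence $\sigma_f^2(\theta)\le3a^2$. Together with Step 1, this proves the first claim.

Diagonalizing $W$ gives $\E\eta^4=3(\E\eta^2)^2+48\operatorname{tr}W^4\le15(\E\eta^2)^2$. By the
Berry--Esseen theorem, the distribution function of $\sqrt nL/\sigma_n$ is uniformly within
$O(n^{-1/2})$ of $\Phi$. If $\sigma_f(\theta)\ge\sigma_0$, then
\[
\Bigl\|\frac{\sqrt n\,(f_k(\thetah)-f(\theta))}{\sigma_f(\theta)}
-\frac{\sqrt n\,L}{\sigma_n}\Bigr\|_{L_2}
\le\frac{\sqrt n\,\|\Delta\|_{L_2}}{\sigma_0}+\sqrt{\frac nN}-1\to0 .
\]
Chebyshev's inequality and the Lipschitz continuity of $\Phi$ now give the second claim.
\end{proof}

\end{document}
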